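\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}

\title[Optimal constants in Kwapie\'{n}'s theorem]{Optimal constants in Kwapie\'{n}'s theorem on representing bounded mean zero functions on $[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Kwapie\'{n}'s theorem, a bounded mean zero function $f$ on $[0,1]$ has the form $g\circ T-g$ with $g$ bounded and $T$ measure preserving. We find the best bound for $g$ and show that it is attained with $T$ ergodic. For real-valued $f$ one can take $\essinf f\le g\le\esssup f$, so that $\|g\|_\infty\le\|f\|_\infty$. For complex-valued $f$ one can take $\|g\|_\infty\le\frac{\sqrt5}{2}\|f\|_\infty$, and in any $d$-dimensional normed space $\|g\|_\infty\le\frac{d+1}{2}\|f\|_\infty$. None of these three constants can be lowered. We also find the order of the best constant for $\ell_q^d$, exactly for $q<\infty$ and within a factor $\sqrt{\log d}$ for $q=\infty$.
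\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this article is to find the best possible bound in Kwapie\'{n}'s theorem. For real-valued functions the answer is as follows.

\begin{Thm}\label{main}
Let $f\in L_\infty[0,1]$ be real-valued and mean zero. Then $f=g\circ T-g$ for an ergodic measure preserving transformation mod0 $T$ of $[0,1]$ and a function $g$ with
\[
\essinf f\le g\le\esssup f .
\]
After subtracting a constant from $g$, we have $\|g\|_\infty\le\frac12(\esssup f-\essinf f)\le\|f\|_\infty$.
\end{Thm}

The existence of $T$ and of a bounded $g$ was announced by Kwapie\'{n} \cite{Kw}. Ber, Borst and Sukochev \cite{BBS} gave a complete proof with the bound $\|g\|_\infty\le(1+\epsilon)\|f\|_\infty$, and Adams and Rosenblatt \cite{AR1,AR2} constructed solutions with $T$ ergodic. The strongest result known to us is due to Ber, Borst, Borst and Sukochev \cite{BBBS}. If $f$ takes values in a normed space $V$ of finite dimension $d$, they obtain an ergodic $T$ and
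\[
\|g\|_\infty\le(S_V+\epsilon)\|f\|_\infty .
\]
Here $S_V$ is the Steinitz constant: the least number such that every finite zero-sum list of vectors in the unit ball can be ordered with all partial sums of norm at most $S_V$. One has $S_\RR=1$, $S_\CC=\sqrt5/2$ \cite{Ban} and $S_V\le d$ \cite{GS}.

A simple example shows that Theorem \ref{main} is sharp. Let $f$ be mean zero with the two values $a>0$ and $-b<0$, where $a/b$ is irrational. If $f=g\circ T-g$ with $T$ measure preserving, then $g\circ T\equiv g+a$ modulo $a+b$. The distribution of $g$ modulo $a+b$ is thus invariant under an irrational rotation, so it is uniform. Hence the values of $g$ do not fit in any interval shorter than $a+b$. Taking $a=1$ and $b$ close to $1$, we see that the constant $1$ cannot be lowered.

We obtain sharp constants for vector-valued functions as well.

\begin{Thm}\label{vector}
Let $V$ be a real normed space of dimension $d$ and let $f\in L_\infty([0,1];V)$ be mean zero. Then $f=g\circ T-g$ for an ergodic measure preserving transformation mod0 $T$ and a function $g$ with
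\[
\|g\|_\infty\le\frac{d+1}{2}\,\|f\|_\infty .
\]
If $V=\CC$, one can achieve $\|g\|_\infty\le\frac{\sqrt5}{2}\|f\|_\infty$. The first constant is optimal for $V=\ell_1^d$ and the second for $V=\CC$, even if $T$ is not required to be ergodic.
\end{Thm}

Let $\kappa(V)$ be the infimum of the numbers $C$ such that every mean zero $f\in L_\infty([0,1];V)$ equals $g\circ T-g$ with $T$ ergodic and $\|g\|_\infty\le C\|f\|_\infty$. Recall that $V$ is \emph{$2$-smooth with constant $D$} if $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2$ for all $x,y\in V$.

\begin{Thm}\label{smooth}
If $V$ has dimension $d$ and is $2$-smooth with constant $D$, then $\kappa(V)\le3D\sqrt d$. Moreover,
\begin{align*}
\tfrac12d^{1/q}&\le\kappa(\ell_q^d)\le3d^{1/q} &&(1\le q\le2),\\
\sqrt{d/8}&\le\kappa(\ell_q^d)\le3\sqrt{(q-1)d} &&(2\le q<\infty),\\
\sqrt{d/8}&\le\kappa(\ell_\infty^d)\le8\sqrt{d(1+\log d)}.
\end{align*}
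\end{Thm}

The last line concerns $d$ real functions that are to be coboundaries of one and the same transformation. For $q\le2$ the upper bound, with an unspecified absolute constant, also follows from \cite{BBBS} and the recent estimate $S_{\ell_2^d}=O(\sqrt d)$ \cite{OAI}. For $q>2$ that route gives $O(d^{1-1/q})$, and the conjecture $S_{\ell_\infty^d}=O(\sqrt d)$ (see \cite{Bar}) is, as far as we know, open. Our proof uses no estimate of a Steinitz constant. We have not been able to remove the logarithm for $q=\infty$, to find the exact value of $\kappa(\ell_2^d)$ for $d\ge3$, or to decide whether the infimum $\kappa(V)$ is attained for every $V$.

The construction of $T$ by repeatedly stacking towers with small sums follows \cite{AR1,AR2,BBBS}. We add two ingredients. First, the distribution of $f$ is split into mean zero pieces with at most $d+1$ values, so that only $d+1$ distinct vectors have to be ordered at a time. Second, each piece is allowed its own margin of error. This removes $\epsilon$ except in a few borderline cases, which are treated separately.

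The article is organized as follows. Section \ref{S:prelim} fixes notation and collects auxiliary facts. Section \ref{S:words} shows how orderings of finitely many vectors produce ergodic solutions. In Section \ref{S:vector} we prove the upper bounds of Theorem \ref{vector}. Section \ref{S:smooth} contains the proof of Theorem \ref{smooth} and all lower bounds. In Section \ref{S:main} we complete the proof of Theorem \ref{main}.

\section{Preliminaries}\label{S:prelim}

Throughout, $\lambda$ is Lebesgue measure, $X\subseteq[0,1]$ is a set of positive measure, and $V$ is a real normed space of dimension $d\ge1$ with closed unit ball $B$. Null sets are ignored. A \emph{transformation} is a bimeasurable measure preserving bijection between sets of full measure. A \emph{solution} for $f:X\to V$ is a pair $(T,g)$ with $f=g\circ T-g$; it is \emph{ergodic} if $T$ is. We write $\sigma(f)$ for the essential range of $f$, and call the image of $\lambda|_X$ under $f$ the \emph{law} of $f$. Measures on $V$ are finite and positive, $[v]$ is the unit mass at $v$, and $\mu$ is \emph{mean zero} if $\int v\,d\mu(v)=0$.

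We use the isomorphism theorem without further mention; see \cite[Chapter 9]{Bog}.

\begin{Thm}
Any two non-atomic standard measure spaces of the same finite mass are isomorphic mod0. In particular, subsets of $[0,1]$ of equal positive measure are isomorphic, and each of them carries an ergodic transformation.
\end{Thm}

The next lemma is a countable version of a theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}. The proof is Lindenstrauss's extreme point argument \cite{Lin}.

\begin{lem}\label{purify}
Let $f\in L_\infty(X;V)$ and let $\varphi_k\ge0$ be countably many measurable functions with $\sum_k\varphi_k=1$ on $X$. Then $X$ has a partition into sets $E_k\subseteq\{\varphi_k>0\}$ with $\lambda(E_k)=\int\varphi_k\,d\lambda$ and $\int_{E_k}f\,d\lambda=\int\varphi_kf\,d\lambda$.
\end{lem}

\begin{proof}
Put $F=(1,f)$. Consider the sequences $(\psi_k)$ with $0\le\psi_k\le\chi_{\{\varphi_k>0\}}$, $\sum_k\psi_k\le1$ and $\int\psi_kF=\int\varphi_kF$ for all $k$. They form a non-empty convex set, compact in the product of the weak$^*$ topologies. Each of them satisfies $\sum_k\psi_k=1$, as we see by integrating.

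Take an extreme point. If some $\psi_k$ is not an indicator function, there are $l\ne k$, $\eta>0$ and a set of positive measure on which $\psi_k,\psi_l\in[\eta,1-\eta]$. This set supports a function $u\ne0$ with $|u|\le\eta$ and $\int uF=0$. The perturbations $(\psi_k\pm u,\psi_l\mp u)$ contradict extremality.
\end{proof}

\begin{defi}
A \emph{system} is a pair $(v,p)$, where $v=(v_0,\dots,v_d)\in V^{d+1}$ and $p=(p_0,\dots,p_d)$ is a probability vector with $\sum_ip_iv_i=0$. A \emph{mixture} of systems is a measure $\int\sum_ip_i[v_i]\,dm(v,p)$, where $m$ is a finite Borel measure on the set of systems.
\end{defi}

\begin{lem}\label{mixture}
Every mean zero measure $\mu$ on a compact set $C\subset V$ is a mixture of systems with $v_0,\dots,v_d\in C$.
\end{lem}

\begin{proof}
These systems form a compact set, so their mixtures of mass $\mu(C)$ form a weak$^*$ compact set. Suppose first that $\mu$ has finite support. By Carath\'eodory's theorem the support carries a system. Subtracting the largest possible multiple of it reduces the support, and we conclude by induction.

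In general, split $C$ into finitely many Borel sets of small diameter. Replace $\mu$ on each of them by a finitely supported measure on its closure with the same mass and barycentre. This exhibits $\mu$ as a weak$^*$ limit of mixtures.
\end{proof}

Let $p$ be a probability vector and $0<\eta<1$. We call $N\in\ZZ_{\ge0}^{d+1}$ an \emph{$\eta$-vector} for $p$ if $\sum_iN_i\ge2$ and $\|N-tp\|_1<\eta$ for some $t>0$.

\begin{lem}\label{cone}
The vector $p$ is a non-negative linear combination of finitely many $\eta$-vectors.
\end{lem}

\begin{proof}
The return times of a rotation of a torus to a neighbourhood of $0$ have bounded gaps. Hence there are integers $0=t_0<t_1<\cdots$, with gaps that are bounded and at least $3$, and points $N^k\in\ZZ^{d+1}$ with $N^0=0$ and $\|N^k-t_kp\|_1<\eta/2$. The differences $N^{k+1}-N^k$ are $\eta$-vectors and take finitely many values. The cone they generate is closed and contains $N^k/t_k$, which tends to $p$.
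\end{proof}

\section{From words to ergodic transformations}\label{S:words}

\subsection{Castles}

A \emph{castle} on $X$ consists of a transformation $\tau$ of $X$ with finite orbits and a measurable set $X'$, the \emph{base}, that meets every orbit exactly once. The orbit $y,\tau y,\dots,\tau^{h(y)-1}y$ of $y\in X'$ is a \emph{column} of height $h(y)$, and its last point is its \emph{top}. Let $\pi:X\to X'$ send each column to its base point. For integrable $f$ we define the partial sums and the \emph{induced function} by
\[
s_f(\tau^jy)=\sum_{i<j}f(\tau^iy)\quad(0\le j<h(y)),\qquad f'(y)=\sum_{i<h(y)}f(\tau^iy).
\]
If $E$ is a union of columns, then $\int_Ef=\int_{E\cap X'}f'$. A second castle on $X'$ can be \emph{stacked} on the first: we concatenate the columns of the first castle in the order that the second prescribes.

Solutions pass from the base to $X$ (compare \cite{AR2}). Let $(T',g')$ be a solution for $f'$. Let $T$ agree with $\tau$ off the tops and send the top of the column of $y$ to $T'y$. Then
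\begin{equation}\label{extend}
g=s_f+g'\circ\pi
\end{equation}
satisfies $f=g\circ T-g$, and $T$ is ergodic if $T'$ is.

We speak of a \emph{$(K,\delta)$-castle} for $f$ if all heights are at least $2$, $s_f$ takes values in $K$, and $\|f'\|_\infty\le\delta$.

\subsection{Words}

Let $K\subset V$ be compact and $\delta>0$. A sequence $w=(w_1,\dots,w_h)$ in $V$ with $h\ge2$ is a \emph{$(K,\delta)$-word} if
\[
w_1+\dots+w_j\in K\quad(0\le j<h),\qquad\|w_1+\dots+w_h\|\le\delta .
\]
Put $[w]=\sum_j[w_j]$. A measure is \emph{$(K,\delta)$-decomposable} if it equals $\int[w]\,d\nu(w)$ for a measure $\nu$ on the set of $(K,\delta)$-words. The \emph{count vector} of a sequence of indices $i_1,\dots,i_h\in\{0,\dots,d\}$ records how often each index occurs.

\begin{defi}
A system $(v,p)$ is \emph{$(K,\delta)$-admissible} if $p$ is a non-negative combination of count vectors of sequences $i_1,\dots,i_h$ for which $(v_{i_1},\dots,v_{i_h})$ is a $(K,\delta)$-word. For an open set $U\subseteq V$, the system is \emph{$U$-admissible} if there is a compact $K\subset U$ such that it is $(K,\delta)$-admissible for every $\delta>0$.
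\end{defi}

\begin{lem}\label{select}
The $(K,\delta)$-admissible systems form a Borel set, and every mixture of them is $(K,\delta)$-decomposable.
\end{lem}

\begin{proof}
In the definition we may take the count vectors linearly independent. There are countably many such families of index sequences. Each family serves a closed set of systems, on which the coefficients are linear functions of $p$. Use for each system the first family that serves it, and integrate.
\end{proof}

If $N$ is an $\eta$-vector for $p$, then $\|\sum_iN_iv_i\|\le\eta\max_i\|v_i\|$. By Lemma \ref{cone} we therefore have the following criterion.
\begin{itemize}
\item[$(*)$] Suppose that for all small $\eta$, every $\eta$-vector for $p$ is the count vector of a sequence whose partial sums $v_{i_1}+\dots+v_{i_j}$ lie in $K$. Then $(v,p)$ is $(K,\delta)$-admissible for every $\delta>0$.
\end{itemize}

Our basic sequences come from rounding, as in apportionment problems (compare \cite{Tij}). Fix $\theta_0,\dots,\theta_d\in(0,1)$, let $\eta<\min_i\min(\theta_i,1-\theta_i)$, and let $\|N-tp\|_1<\eta$. As $s$ runs from $0$ to $t$, the integer $\lfloor sp_i+\theta_i\rfloor$ increases from $0$ to $N_i$ by unit \emph{jumps}. List the indices of all jumps chronologically, breaking ties arbitrarily. We call the result the \emph{rounding sequence} of $N$. The count vector of any prefix has the form $sp+e$, with $0\le s\le t$ and $e_i\in[\theta_i-1,\theta_i]$, and $e_i=0$ if $p_i=0$. Since $\sum_ip_iv_i=0$, the corresponding partial sum is
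\begin{equation}\label{round}
\sum_ie_iv_i\in\sum_{i:\,p_i>0}[\theta_i-1,\theta_i]\,v_i .
\end{equation}
Unless stated otherwise we take all $\theta_i=\frac12$.

The next lemma turns words into castles.

\begin{lem}\label{realize}
Let the law of $f\in L_\infty(X;V)$ be a countable sum $\mu=\sum_k\mu_k$, where $\mu_k$ is mean zero and $(K_k,\delta_k)$-decomposable. Then $X$ has a partition into sets $X_k$ of measure $\mu_k(V)$ such that $f$ is mean zero on $X_k$ and has a $(K_k+\delta_kB,2\delta_k)$-castle there.
\end{lem}

\begin{proof}
Write $\mu_k=\int[w]\,d\nu_k(w)$. For each $k$ and $h$, split $V$ into countably many Borel sets of diameter at most $\delta_k/h$. This splits $V^h$ into products $Q=Q_1\times\dots\times Q_h$. Keep those with $\nu_k(Q)>0$, and let $\mu_{k,Q,j}$ be the $j$-th marginal of $\nu_k|_Q$. These marginals add up to $\mu$. So the functions $(d\mu_{k,Q,j}/d\mu)\circ f$ add up to $1$.

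Lemma \ref{purify} gives a partition of $X$ into sets $E_{k,Q,j}\subseteq f^{-1}(Q_j)$ of measure $\nu_k(Q)$, such that $f$ is mean zero on $X_k=\bigcup_{Q,j}E_{k,Q,j}$. For fixed $k$ and $Q$, link $E_{k,Q,1},\dots,E_{k,Q,h}$ by isomorphisms to form columns. The set $Q$ contains a $(K_k,\delta_k)$-word, and the values of $f$ along a column differ from its letters by at most $\delta_k/h$ each. This gives both estimates.
\end{proof}

\begin{cor}\label{rough}
Let $f$ be mean zero on $X$ and $\|f\|_\infty\le\alpha$, where $\alpha>0$. Then $f$ has a $((d+1)\alpha B,\delta)$-castle for every $\delta>0$.
\end{cor}

\begin{proof}
By $(*)$ and \eqref{round}, every system with $v_i\in\alpha B$ is $(\frac{d+1}2\alpha B,\delta')$-admissible for all $\delta'>0$. Apply Lemmas \ref{mixture}, \ref{select} and \ref{realize} with $\delta'$ small.
\end{proof}

\subsection{Joining the pieces ergodically}

In the following lemma we obtain ergodicity by carrying a test function along as an extra coordinate.

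\begin{lem}\label{join}
Let a set $Y$ of positive measure be the disjoint union of sets $Y_1,Y_2,\dots$, some of which may be null. Let $F:Y\to V$ be mean zero on each $Y_k$, with $\|F\|\le\delta_k$ on $Y_k$, where $0<\delta_{k+1}\le\delta_k/2$. Then $F$ has an ergodic solution $(T,g)$ with $\|g\|\le2(d+2)\delta_k$ on $Y_k$ and $0\in\sigma(g)$.
\end{lem}

\begin{proof}
Write $Y_{>n}=\bigcup_{k>n}Y_k$. Choose a countable family of real mean zero functions that is dense among the mean zero functions in $L_1(Y)$. List it as $\varphi_1,\varphi_2,\dots$, with every member repeated infinitely often, and put $\epsilon_n=\int_{Y_{>n}}|\varphi_n|$.

We construct castles $\mathcal C_n$ on $Y$ with base $Z_n\cup Y_{>n}$. The columns over $Z_n$ will fill $Y_1\cup\dots\cup Y_n$, and the other columns will be single points. The function $F_n$ induced by $F$ on $Z_n$ is then mean zero, and we shall have $\|F_n\|_\infty\le\delta_n$. In $\mathcal C_1$ all columns are single points.

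Suppose that $\mathcal C_n$ is given, and let $\Phi_n$ be the function induced by $\varphi_n$ on $Z_n$. Since $|\int_{Z_n}\Phi_n|\le\epsilon_n$, there is a bounded mean zero function $\psi_n$ on $Z_n$ with $\|\Phi_n-\psi_n\|_1\le\epsilon_n+1/n$. Choose $c>0$ with $c\|\psi_n\|_\infty\le\delta_n$. Apply Corollary \ref{rough} to $(F_n,c\psi_n)$, with values in $V\oplus\RR$ under the maximum norm. We get a castle on $Z_n$ with base $Z_n'$ and heights at least $2$, such that
\[
\|s_{F_n}\|_\infty\le(d+2)\delta_n,\qquad\|F_n'\|_\infty\le\delta_{n+1},\qquad\|\psi_n'\|_\infty\le1/n .
\]
(If $Z_n$ is null there is nothing to do.) Stack this castle on $\mathcal C_n$ to obtain $\mathcal C_{n+1}$, and put $Z_{n+1}=Z_n'\cup Y_{n+1}$.

Since $\lambda(Z_{n+1})\le\frac12\lambda(Z_n)+\lambda(Y_{n+1})$, the bases and the sets of tops of $\mathcal C_n$ decrease to null sets. The map that moves each point one step up its column is extended at every stage. In the limit it becomes a transformation $T$ of $Y$.

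Let $g_n$ be the function $s_F$ for the castle $\mathcal C_n$. Then $g_1=0$ and $\|g_{n+1}-g_n\|_\infty\le(d+2)\delta_n$, and $g_{n+1}=g_n$ on $Y_{>n}$. So $g_n$ converges uniformly to a function $g$ with the stated bound. Off the tops of $\mathcal C_n$ we have $g_n\circ T-g_n=F$, and therefore $g\circ T-g=F$. Moreover $\|g\|\le2(d+2)\delta_n$ on $Z_n$, which has positive measure for large $n$. Thus $0\in\sigma(g)$.

Finally, let $E$ be $T$-invariant. It is a union of columns of every $\mathcal C_n$, so
\[
\Big|\int_E\varphi_n\Big|\le\epsilon_n+\|\Phi_n-\psi_n\|_1+\Big|\int_{E\cap Z_n'}\psi_n'\Big|\le2\epsilon_n+\frac2n .
\]
The right side tends to $0$ along the indices at which $\varphi_n$ equals a fixed function. Hence $\int_E\varphi=0$ for every mean zero $\varphi$, and $E$ is null or has full measure.
\end{proof}

\begin{prop}\label{transfer}
Let $U\subseteq V$ be open and let $f\in L_\infty(X;V)$ have law $\mu_1+\mu'$. Suppose that $\mu'$ is a mixture of $U$-admissible systems and that $\mu_1$ is mean zero and $(K_1,\delta_1)$-decomposable. Then $f$ has an ergodic solution $(T,g)$ such that $0\in\sigma(g)$ and $g$ takes values in $U\cup(K_1+(4d+9)\delta_1B)$. If $\mu_1=0$, then $g$ takes values in $U$.
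\end{prop}

\begin{proof}
For $k\ge2$ let $K_k=\{x\in kB:\dist(x,V\setminus U)\ge1/k\}$. Classify the $U$-admissible systems by the least $k\ge2$ such that they are $(K_k,\delta)$-admissible for all $\delta>0$. This gives $\mu'=\sum_{k\ge2}\mu_k$ with $\mu_k$ mean zero. By Lemma \ref{select}, $\mu_k$ is $(K_k,\delta)$-decomposable for every $\delta>0$. Choose $0<\delta_k\le\delta_{k-1}/2$ with $(4d+9)\delta_k<1/k$.

Lemma \ref{realize} gives sets $X_k$ and castles on them, with bases $Y_k$. Apply Lemma \ref{join} to the induced function, with $2\delta_k$ in place of $\delta_k$, and extend the solution by \eqref{extend}. On $X_k$ we obtain $g\in K_k+\delta_kB+4(d+2)\delta_kB$. For $k\ge2$ this set lies in $U$.
\end{proof}

\subsection{Inserting words with sum zero}

Words whose sum is exactly zero need no margin, because they can be inserted into a finished solution.

\begin{lem}\label{insert}
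Let $K\subset V$ be compact and let $f\in L_\infty(X;V)$ have law $\mu'+\sum_jc_j[w^j]$. Here $c_j>0$ and the $w^j$ are countably many words with sum zero. Suppose that:
\begin{enumerate}
\item $\mu'$ is a mixture of $U$-admissible systems for an open set $U\subseteq K$;
\item for each $j$ and each $u$ in a neighbourhood of $0$, which may depend on $j$, some rearrangement of $w^j$ has all its partial sums in $K-u$.
\end{enumerate}
Then $f$ has an ergodic solution with values in $K$.
\end{lem}

\begin{proof}
Choose disjoint sets $W_j$, made of pieces of level sets of $f$, on which $f$ has law $c_j[w^j]$. On the remaining set $X_0$ the law is $\mu'$. If $X_0$ is null, arrange each $W_j$ in columns that spell a rearrangement of $w^j$ belonging to $u=0$. The induced function vanishes, and we apply \eqref{extend} with $g'=0$ and any ergodic $T'$.

Otherwise Proposition \ref{transfer} gives an ergodic solution $(T',g')$ on $X_0$ with values in $U$ and $0\in\sigma(g')$. A word has finitely many rearrangements. So for each $j$ there is a set $A_j\subseteq X_0$ of positive measure such that a single rearrangement of $w^j$ serves $u=g'(T'x)$ for all $x\in A_j$. Shrink $A_j$ so that $r_j=c_j/\lambda(A_j)$ is an integer. Then $W_j$ can be arranged in columns, indexed by $x\in A_j$ in a measure preserving way, each of which spells this rearrangement $r_j$ times.

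Since $\sum_j\lambda(A_j)<\infty$, almost every $x\in X_0$ lies in finitely many $A_j$. Place the corresponding columns above $x$, one after another. This is a castle on $X$ with base $X_0$ and induced function $f|_{X_0}$. At the inserted points, \eqref{extend} gives the value $g'(T'x)$ plus a partial sum of the chosen rearrangement. This value lies in $K$.
\end{proof}

\section{Theorem \ref{vector}: the upper bounds}\label{S:vector}

In this section $\|f\|_\infty=1$, and all systems have $v_i\in B$. Call a system \emph{degenerate} if some $p_i$ is $0$ or if $v_0,\dots,v_d$ are affinely dependent.

\begin{lem}\label{degenerate}
A degenerate system is $(\frac d2B,\delta)$-admissible for every $\delta>0$.
\end{lem}

\begin{proof}
If some $p_i$ is $0$, this follows from $(*)$ and \eqref{round}. Otherwise move $p$ in both directions along an affine dependence until a coordinate vanishes. This writes $p$ as a convex combination of two vectors to which the first case applies.
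\end{proof}

\subsection{Arbitrary norms}

Put $R=\frac{d+1}2$ and let $U$ be the interior of $RB$. The partial sums \eqref{round} lie in $RB$, but we need a margin. Call a system \emph{exceptional} if it is non-degenerate, $d$ is odd, and all $p_i$ are equal.

\begin{lem}\label{margin}
Every system that is not exceptional is $U$-admissible.
\end{lem}

\begin{proof}
By Lemma \ref{degenerate} we may assume that $p_*=\min_ip_i>0$.

1. We claim that the indices can be ordered so that no initial segment $I$ has weight $p(I)=\sum_{i\in I}p_i=\frac12$. If all $p_i$ are equal, then $d+1$ is odd and any order works. Otherwise order the indices by increasing weight, and suppose that an initial segment has weight $\frac12$. Move the lightest index to the end of this segment, and the heaviest to the position just after it. Then interchange these two. The new order has the required property.

Fix such an order, and let $c>0$ be the minimum of $|2p(I)-1|$ over its initial segments, including the empty and the full one. Put $\varepsilon_i^I=1$ for $i\in I$ and $\varepsilon_i^I=-1$ otherwise. Let $\zeta=\pm1$ be the sign of $2p(I)-1$. Then
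\begin{equation}\label{vertex}
\Big\|\frac12\sum_i\varepsilon_i^Iv_i\Big\|=\Big\|\frac12\sum_i(\varepsilon_i^I-\zeta p_i)v_i\Big\|\le\frac12\sum_i(1-\zeta\varepsilon_i^Ip_i)\le R-\frac c2 .
\end{equation}

2. Choose $0<\gamma<\min\{p_*/8,\,c/(2d+2)\}$. Consider the rounding sequence of an $\eta$-vector $N$, where $\|N-tp\|_1<\eta\le\frac14$. Call $z\in(\frac12+\ZZ)^{d+1}$ \emph{critical} if $\|sp-z\|_\infty<\gamma$ for some $s\in[0,t]$. In that case $\|s'p-z\|_\infty<\frac14$ for all $s'$ in $J=[s-\gamma/p_*,s+\gamma/p_*]$. Hence $J\subset(0,t)$, and each index $i$ jumps exactly once in $J$, at time $z_i/p_i$.

These $d+1$ jumps form a block of consecutive letters, which leads from the count vector $(z_i-\frac12)_i$ to $(z_i+\frac12)_i$. Different critical points give disjoint blocks, since $s'p$ cannot be within $\frac14$ of both. Rearrange every block in the order of step 1.

3. A prefix that ends inside a block, or at one of its ends, now has count vector $z+\frac12\varepsilon^I$ for an initial segment $I$. By \eqref{vertex} its sum has norm at most $R-\frac c2+(d+1)\gamma<R$.

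Any other prefix has an unchanged count vector $sp+e$ with $\|e\|_\infty\le\frac12$. If $|e_i|>\frac12-\gamma$ for all $i$, then this vector is a vertex of the unit cube centred at a critical point, and the prefix ends in the corresponding block. This is excluded, so its sum has norm at most $R-\gamma$. Neither bound depends on $N$, and $(*)$ applies.
\end{proof}

\begin{lem}\label{atoms}
Every mean zero measure $\mu$ on $B$ is the sum of a mixture of non-exceptional systems and a mixture of countably many exceptional systems.
\end{lem}

\begin{proof}
Subtract from $\mu$, one after another, mixtures of non-exceptional systems, each having at least half the supremum of the masses that can still be subtracted. The remainder $\mu''$ is mean zero and dominates no non-zero mixture of non-exceptional systems. By Lemma \ref{mixture} it is a mixture, with a measure $m$ that must be carried by the exceptional systems. We regard $m$ as a measure on the tuples $v$.

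These tuples can be covered by countably many open sets $O=O_0\times\dots\times O_d$ in which every tuple spans a simplex with $0$ in its interior. For $v\in O$ let $p(v)$ be the barycentric coordinates of $0$. Suppose that $m(O)>0$, and let $m_0,\dots,m_d$ be the normalized marginals of $m|_O$. Then
\[
\int\sum_ip_i(v)[v_i]\;d(m_0\otimes\dots\otimes m_d)(v)\le\sum_im_i\le\frac{d+1}{m(O)}\,\mu'' .
\]
By the choice of $\mu''$, almost every system in this integral is exceptional, so $v_0+\dots+v_d=0$ almost surely. Independent random vectors with a constant sum are constant. Hence $m|_O$ is a point mass.
\end{proof}

By Lemmas \ref{margin} and \ref{atoms}, the law of $f$ has the form required in Lemma \ref{insert}. Here $K=RB$, and each $w^j$ is an affinely independent tuple $(v_0,\dots,v_d)$ with sum zero. It remains to check condition (2) of that lemma.

The set $Z=\sum_i[-\frac12,\frac12]v_i$ is a neighbourhood of $0$ contained in $RB$. Let $u=\sum_ie_iv_i$ with $|e_i|\le\frac12$, and order the indices so that the $e_i$ increase. For every initial segment $I$, the numbers $e_i+\chi_I(i)$ lie in an interval of length $1$. Since $\sum_iv_i=0$, we may subtract the centre of this interval from all of them. This shows that $u+\sum_{i\in I}v_i\in Z$. Lemma \ref{insert} now gives the bound $\frac{d+1}2$ of Theorem \ref{vector}.

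\subsection{Complex-valued functions}

The bound $\sqrt5/2$ follows from Lemma \ref{mixture}, Proposition \ref{transfer} and the next lemma. The lemma is a strict form, for three distinct vectors, of the inequality $S_\CC\le\sqrt5/2$ from \cite{Ban}.

\begin{lem}
Let $V=\CC$ and $U=\{z:|z|<\sqrt5/2\}$. Every system in the closed unit disc is $U$-admissible.
\end{lem}

\begin{proof}
By Lemma \ref{degenerate} we may assume that the system is non-degenerate. Then no two of $v_0,v_1,v_2$ are parallel. Therefore
\[
\rho=\tfrac12\max_{i\ne j,\,\pm}|v_i\pm v_j|<1,\qquad r=\sqrt{\rho^2+\tfrac14}<\tfrac{\sqrt5}2 .
\]
By convexity, $|e_iv_i+e_jv_j|\le\rho$ whenever $i\ne j$ and $|e_i|,|e_j|\le\frac12$. Consider the rounding sequence of an $\eta$-vector, $\eta<\frac12$, and call a partial sum \emph{bad} if its modulus exceeds $r$. The empty sum and the full sum are not bad.

By \eqref{round}, the partial sums just before and after a jump of the index $j$ are $z\mp\frac12v_j$ with $|z|\le\rho$. The mean of their squared moduli is at most $r^2$. So two consecutive partial sums are never both bad.

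Let $x$ be a bad partial sum, preceded by a jump of $i$ at time $s_1$ and followed by a jump of $j$ at time $s_2$. For $s\in[s_1,s_2]$ we have $x=\sum_ke_k(s)v_k$. The $e_k$ are decreasing affine functions with values in $[-\frac12,\frac12]$, and $e_i(s_1)=\frac12$, $e_j(s_2)=-\frac12$. If $i=j$, then $e_i$ vanishes somewhere and $|x|\le\rho$. Hence $i\ne j$.

The function $e_i+e_j$ is non-negative at $s_1$ and non-positive at $s_2$, so it vanishes at some $s$. On the first half of $[s_1,s_2]$ we have $e_i\ge0$, and on the second half $e_j\le0$. Thus $e_i(s)=-e_j(s)=\xi/2$ with $0\le\xi\le1$, and
\[
x=z+\xi w,\qquad w=\tfrac12(v_i-v_j),\qquad|z|\le\tfrac12 .
\]
Interchanging the two letters $i,j$ replaces $x$ by $x'=z-(2-\xi)w$ and changes no other partial sum. We have
\[
\tfrac{2-\xi}2|x|^2+\tfrac\xi2|x'|^2=|z|^2+\xi(2-\xi)|w|^2\le r^2 .
\]
Since $|x|>r$, it follows that $\xi>0$ and $|x'|\le r$.

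Bad partial sums are never adjacent, so these interchanges involve disjoint pairs of letters. After all of them have been made, every partial sum has modulus at most $r$. Now apply $(*)$.
\end{proof}

\section{Theorem \ref{smooth} and the lower bounds}\label{S:smooth}

\subsection{Ordering few distinct vectors in a smooth space}

\begin{lem}\label{few}
Suppose that every zero-sum list in $B$ with at most $d+1$ distinct terms can be ordered with all partial sums in $RB$. Then $\kappa(V)\le R$.
\end{lem}

\begin{proof}
Let $(v,p)$ be a system in $B$, let $N$ be an $\eta$-vector, and put $w=\sum_iN_iv_i/\sum_iN_i$. The vectors $v_i-w$, repeated $N_i$ times, have sum zero and norm at most $1+\eta$. Order them as in the hypothesis. In the same order, the $v_i$ have partial sums of norm at most $R(1+\eta)+\eta$. By $(*)$, the system is admissible for every open ball about $0$ of radius greater than $R$. Apply Lemma \ref{mixture} and Proposition \ref{transfer}.
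\end{proof}

In particular, this recovers the bound $\kappa(V)\le S_V$ of \cite{BBBS}.

\begin{prop}\label{track}
Let $V$ be $2$-smooth with constant $D$. Let $v_1,\dots,v_n\in B$ and $N_1,\dots,N_n\in\NN$ satisfy $\sum_iN_iv_i=0$. Then the list in which $v_i$ occurs $N_i$ times can be ordered with all partial sums of norm at most $\frac12D\sqrt{17n}$.
\end{prop}

\begin{proof}
Define the convex function $\Phi(y)=D^{-2}\|\sum_iy_iv_i\|^2$ on $\RR^n$, and let $b_1,\dots,b_n$ be the standard basis. By smoothness, $s\mapsto\Phi(y+sz)-s^2\|z\|_1^2$ is concave. So for $0\le s\le1$,
\begin{equation}\label{twopoint}
\min\{\Phi(y-sz),\Phi(y+(1-s)z)\}\le\Phi(y)+\tfrac14\|z\|_1^2 .
\end{equation}

We maintain a partition of $[0,1]$ into dyadic intervals, called \emph{cells}, and a point $y(t)\in\RR^n$ for each endpoint $t$. Each $y_i(t)$ is non-decreasing in $t$, with $y_i(0)=0$ and $y_i(1)=N_i$. Some indices are declared \emph{rounded}; for them $y_i(t)$ is always an integer. For the others $y_i(t)=tN_i$. The \emph{load} of a cell is the total increase of the rounded coordinates across it. We also maintain a number $\beta$ such that
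\begin{equation}\label{invariant}
\Phi(y(t))\le\beta-\tfrac54m\quad\text{at both endpoints $t$ of every cell of load $m$.}
\end{equation}
Initially there is one cell, no index is rounded, and $\beta=0$. We use three operations.

(a) \emph{Bisecting a cell of load $m\ge2$.} Assign to its midpoint the average of the points at its ends. At most $m$ rounded coordinates of this average are half-integers. Group them in pairs $\{i,j\}$, with at most one index $i$ left over. Add successively $\pm\frac12(b_i-b_j)$ for each pair and $\pm\frac12b_i$ for the left-over index, choosing the signs by \eqref{twopoint}. This raises $\Phi$ by at most $\lfloor m/2\rfloor+\frac14\le\frac54\lfloor m/2\rfloor$. The two new cells have loads $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. So \eqref{invariant} persists with the same $\beta$.

(b) \emph{Cutting a cell of load at most $1$ into $2^l$ equal cells.} Let $x(s)$, $0\le s\le1$, be the linear interpolation between the points at its ends. If the load is $0$, use the points $x(s)$. If the load is $1$, let $i$ be the rounded coordinate that increases, and put
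\[
x^-(s)=x(s)-sb_i,\qquad x^+(s)=x(s)+(1-s)b_i .
\]
The sets $\{s:\Phi(x^\pm(s))\le\beta-1\}$ are closed intervals, by convexity. They cover $[0,1]$ by \eqref{twopoint}, and they contain $1$ and $0$ respectively. Hence we may use $x^-(s)$ up to some threshold and $x^+(s)$ after it. This operation can be applied to any number of cells at once, and \eqref{invariant} persists with $\beta+\frac14$.

(c) \emph{Rounding an index $i$ with $2^k\le N_i<2^{k+1}$, when all cells have length $2^{-k}$.} At each endpoint, round $y_i(t)$ up or down so that $\Phi$ grows by at most $\frac14$. The increments of $y_i$ were in $[1,2)$, so they now lie in $\{0,1,2,3\}$. Thus \eqref{invariant} persists with $\beta+\frac14+\frac{15}4=\beta+4$.

Go through the values $k=\lfloor\log_2N_i\rfloor$ in increasing order. For each such $k$, use (a) until every cell has length $2^{-k}$ or load at most $1$. Then use (b) once to make all lengths $2^{-k}$, and apply (c) to the indices belonging to $k$. At the end all indices are rounded and $\beta\le\frac{17}4n$. Finally use (a) until all loads are at most $1$. The points $y(t)$ now form a path from $0$ to $(N_1,\dots,N_n)$ with steps in $\{0,b_1,\dots,b_n\}$, along which $\Phi\le\frac{17}4n$. This path is the required ordering.
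\end{proof}

Lemma \ref{few} and Proposition \ref{track} give
\[
\kappa(V)\le\tfrac12D\sqrt{17(d+1)}\le\sqrt{17/2}\,D\sqrt d\le3D\sqrt d .
\]
For $2\le q<\infty$ the space $\ell_q^d$ is $2$-smooth with constant $\sqrt{q-1}$ \cite{BCL}. For $q\le2$ we use $\|x\|_2\le\|x\|_q\le d^{1/q-1/2}\|x\|_2$. For $\ell_\infty^d$ we use $\|x\|_\infty\le\|x\|_q\le e\|x\|_\infty$ with $q=2+\log d$, and $e\sqrt{17/2}<8$. This proves all upper bounds in Theorem \ref{smooth}.

\subsection{Lower bounds}

For $q=1,2$, the numbers in the next proposition are known lower bounds for the Steinitz constant \cite{GS}. Those bounds do not apply directly: partial sums must start at $0$, whereas $g$ may be translated freely.

\begin{prop}\label{lower}
Let $1\le q<\infty$ and $r<(1+(d-1)2^{-q})^{1/q}$. There is a mean zero function $f$, taking finitely many values in the unit ball of $\ell_1^d$, such that $\esssup\|g\|_q>r$ whenever $f=g\circ T-g$ with $T$ measure preserving.
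\end{prop}

\begin{proof}
For a finite set $F\subset\RR^d$, an \emph{$F$-walk} is a sequence whose increments lie in $F$. Let $\varrho(F)$ be the infimum of the radii of the $\ell_q$-balls about $0$ that contain an infinite $F$-walk. If $f$ takes values in $F$, then $(g(T^nx))_{n\ge0}$ is an $F$-walk for almost every $x$. So it suffices to find $F$ in the unit ball of $\ell_1^d$, with $0$ in its convex hull and $\varrho(F)>r$. We use induction on $d$.

For $d=1$ take $F=\{1,-\alpha\}$, with $\alpha<1$ irrational and close to $1$. An infinite $F$-walk is dense modulo $1+\alpha$, so $\varrho(F)\ge(1+\alpha)/2$.

Let $F\subset\RR^d$ be given and let $0<r_0<\varrho(F)$. By compactness there is an $L$ such that no $F$-walk with $L$ steps stays in the ball of radius $r_0$. For $0<\eta<1/(2L+4)$ put
\[
F'=\{(v,-\eta):v\in F\}\cup\{(0,1)\}\subset\RR^{d+1}.
\]
The convex hull of $F'$ contains $0$. Let $(x_n,y_n)$ be a bounded infinite $F'$-walk. It uses the step $(0,1)$ infinitely often, so $\limsup y_n-\liminf y_n\ge1$.

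Suppose that $M=\limsup y_n\ge\frac12$. Choose $n$ with $y_n>M-\eta$ and $y_k<M+\eta$ for all $k\ge n$. None of the next $L$ steps is $(0,1)$, for the first such step would lead above $M+\eta$. During these steps $x_k$ performs an $F$-walk and $y_k\ge\frac12-(L+1)\eta$. If instead $\liminf y_n\le-\frac12$, we argue in the same way with the $L$ steps preceding a late time at which $y_n$ is close to its lower limit. In both cases
\[
\varrho(F')^q\ge r_0^q+\big(\tfrac12-(L+1)\eta\big)^q .
\]
The set $F'/(1+\eta)$ lies in the unit ball of $\ell_1^{d+1}$. Letting $\eta\to0$ and then $r_0\to\varrho(F)$ completes the induction.
\end{proof}

For $q=1$ we obtain the lower bound $\frac{d+1}2$, and for $q=d=2$ the lower bound $\frac{\sqrt5}2$. This finishes the proof of Theorem \ref{vector}. We also obtain $\kappa(\ell_q^d)\ge\frac12d^{1/q}$.

Now let $2\le q\le\infty$. Let $n$ be the power of $2$ with $d/2<n\le d$, and let $H$ be a Hadamard matrix of order $n$. The invertible map $A=n^{-1/q}H$ satisfies $\|x\|_2\le\|Ax\|_q\le\|x\|_1$. Take $f$ from Proposition \ref{lower} for $\ell_2^n$, and regard $Af$ as a function with values in the unit ball of $\ell_q^d$. Given a solution for $Af$, keep its first $n$ coordinates and apply $A^{-1}$. The result is a solution for $f$. Hence $\kappa(\ell_q^d)\ge\frac12\sqrt{n+3}\ge\sqrt{d/8}$, and Theorem \ref{smooth} is proved.

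\section{Completing the proof of Theorem \ref{main}}\label{S:main}

We may assume that $f\ne0$. Put $a=\esssup f>0$ and $-b=\essinf f<0$, and let $\mu$ be the law of $f$. We must find an ergodic solution with values in $[-b,a]$. Let $U=(-b,a)$. We shall use the rotation $S$ of $[-b,a)$ given by $Su=u+a$ for $u<0$ and $Su=u-b$ for $u\ge0$.

\begin{lem}\label{pairs}
Let $\mu'$ be a mean zero measure on $[-b,a]$ that does not have atoms at both $a$ and $-b$. Then $\mu'$ is a mixture of $U$-admissible systems.
\end{lem}

\begin{proof}
Apply Lemma \ref{mixture}. A system that represents the measure $[0]$ is $U$-admissible. Any other system has, up to order, $v_0=\alpha>0$ and $v_1=-\beta<0$. By the assumption on the atoms, $\alpha+\beta<a+b$ for almost all of them. Use the rounding sequences with $\theta_0=a/(a+b)$ and $\theta_1=1-\theta_0$. By \eqref{round} their partial sums lie in $\frac{\alpha+\beta}{a+b}[-b,a]$, which is a compact subset of $U$.
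\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\mu$ does not have atoms at both $a$ and $-b$, the theorem follows from Lemma \ref{pairs} and Proposition \ref{transfer}. Otherwise write $\mu=\mu_0+\mu'$, where $\mu_0\ne0$ is the largest mean zero measure on $\{a,-b\}$ dominated by $\mu$. Lemma \ref{pairs} applies to $\mu'$. We distinguish three cases.

1. Suppose that $a/b=l/k$ with $k,l\in\NN$. Then $\mu_0$ is a multiple of $[w]$, where $w$ consists of $k$ letters $a$ and $l$ letters $-b$. The map $S^{k+l}$ is the identity. So for every $u\in[-b,a)$, the first $k+l$ increments of the $S$-orbit of $u$ have sum zero and form a rearrangement of $w$. Lemma \ref{insert} applies with $K=[-b,a]$.

2. Suppose that $a/b$ is irrational and that $\mu$ is carried by the countable set $G=\QQ a+\QQ b$. To a system with values $\alpha>0$ and $-\beta<0$ associate the following random pair $(u,u')$. The point $u$ is uniform on $[-\beta,\alpha)$, and $u'=u+\alpha$ if $u<0$, while $u'=u-\beta$ otherwise. To a system representing $[0]$ associate $u'=u$, uniform on $[-b,a)$.

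Integrate these distributions over $\mu_0$ and over a mixture representing $\mu'$. We obtain a probability measure $P$ on $[-b,a]^2$ under which $u'-u$ has law $\mu$. Its two marginals coincide, and they are equivalent to Lebesgue measure because $\mu_0\ne0$.

Let $(u_n)_{n\in\ZZ}$ be the stationary Markov chain for which $(u_0,u_1)$ has distribution $P$. If $\chi_A(u_0)=\chi_A(u_1)$ almost surely, then $A$ is invariant under the irrational rotation $S$, and so is trivial. The chain is therefore ergodic. Its path space is standard and non-atomic. The functions $f$ and $u_1-u_0$ take countably many values and have the same law. Matching their level sets, we get an isomorphism from $[0,1]$ to the path space that identifies them. Take for $T$ the shift, and $g=u_0$.

3. Suppose that $a/b$ is irrational and $\mu(\RR\setminus G)>0$. Replacing $f$ by $-f$ if necessary, we may assume that $C=(0,a)\setminus G$ has positive $\mu$-measure. We shall use the values in $C$, very sparingly, to keep the rotation $S$ away from the ends of its interval.

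Put $\vartheta=\mu(C)/2$ and fix an integer $M>1/\vartheta$. For $\rho>0$ let $C_\rho$ be the set of $c\in C$ such that
\[
2\rho<\min(b,a-c)\qquad\text{and}\qquad|S^jc|>2\rho\quad(0\le j\le M).
\]
The $S$-orbit of a point of $C$ never meets $0$, so $C_\rho$ increases to $C$ as $\rho\downarrow0$. Fix $\rho$ with $\mu(C_\rho)>\vartheta$, and put $K_1=[-b+\rho,a-\rho]$ and $\delta_1=\rho/13$. For $c\in C_\rho$ consider two rules for moving a point $u\in K_1$.
\begin{itemize}
\item[(A)] Add $a$ if $u<-\rho$, add $c$ if $|u|\le\rho$, and subtract $b$ if $u>\rho$.
\item[(B)] Add $c$ if $u<\rho$, and subtract $b$ if $u\ge\rho$.
\end{itemize}
Both rules keep the point in $K_1$. When rule (A) adds $c$ at $u$, the next positions are $u+S^jc$ for $0\le j\le M$, and they lie outside $[-\rho,\rho]$. So rule (A) uses $c$ at most once in any $M$ consecutive steps. Rule (B) brings the point into $[-b+\rho,c+\rho)$, where it acts as a rotation. This rotation is irrational because $c\notin G$. Hence rule (B) reaches each of the intervals $(0,\delta_1)$ and $(-\delta_1,0)$ in a number of steps that is bounded independently of the starting point.

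Start at $0$, follow rule (A) for a long time, and finish with rule (B). We obtain two $(K_1,\delta_1)$-words $w^+$ and $w^-$ in the letters $a,-b,c$. Their sums have opposite signs, and in each of them the proportion of the letter $c$ is less than $\vartheta$. A positive combination of $[w^+]$ and $[w^-]$ is then a mean zero probability measure $\omega_c$ with $\omega_c(\{c\})<\vartheta$. Taking the first suitable pair of words in a fixed enumeration makes $\omega_c$ a Borel function of $c$.

The measure
\[
\omega=\frac1\vartheta\int_{C_\rho}\omega_c\,d\mu(c)
\]
is mean zero and $(K_1,\delta_1)$-decomposable. It is dominated by $\mu$ outside $\{a,-b\}$, but its total mass exceeds $1$. Let $s$ be the largest number with $s\omega\le\mu$. Then $s<1$, and so $\mu_1=s\omega$ exhausts one of the atoms of $\mu$ at $a$ and $-b$. By Lemma \ref{pairs}, $\mu-\mu_1$ is a mixture of $U$-admissible systems. Proposition \ref{transfer}, with $d=1$, gives an ergodic solution with values in
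\[
U\cup\big(K_1+[-13\delta_1,13\delta_1]\big)=[-b,a].\qedhere
\]
\end{proof}

\end{document}
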